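\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}_1}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[An elementary proof of the arithmeticity of a KZ monodromy]{An elementary proof that the Hubert--Matheus origami has arithmetic Kontsevich--Zorich monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hubert and Matheus found an origami of genus three whose Kontsevich--Zorich monodromy is arithmetic. This note gives a proof of their theorem which can be checked by hand and needs no criterion for Zariski density or arithmeticity. Two rotations of order three generate a group normalized by the cube of a transvection, and the Euclidean algorithm does the rest.
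\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The affine homeomorphisms of an origami $X$ act on its first homology group. The resulting group of symplectic matrices is the Kontsevich--Zorich monodromy of the Teichm\"uller curve generated by $X$. A question of Sarnak (see \cite[\S3.2]{Sa}) is to decide which of these groups are arithmetic\footnote{That is, of finite index in the group of integral points of their Zariski closure.} and which are thin.

In genus $3$, Hubert and Matheus \cite{HM} settled this question for an origami $\Oo$ with nine squares, whose definition is recalled in \eqref{e.hv} below.

\begin{theorem}[Hubert--Matheus]\label{t.main}
The non-tautological part\footnote{If $\pi:X\to\R^2/\Z^2$ is the covering defining $X$, then $H_1^{(0)}(X)$ is the kernel of $\pi_*$ in $H_1(X)$, or equivalently the symplectic orthogonal of the tautological plane. It has rank $2g-2$, where $g$ is the genus of $X$. The non-tautological part of the monodromy is the image of the natural representation $\rho:\Aff(X)\to Sp(H_1^{(0)}(X,\Z))$ of the group of orientation-preserving affine homeomorphisms.} of the Kontsevich--Zorich monodromy of the Teichm\"uller curve $\mathcal{C}$ generated by $\Oo$ is arithmetic: it has finite index in $Sp(H_1^{(0)}(\Oo,\Z))$.
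\end{theorem}

The proof in \cite{HM} computes the monodromy by following the relative homology around the $SL(2,\Z)$-orbit of $\Oo$. It then gets Zariski density from Galois-pinching matrices and a theorem of Prasad--Rapinchuk \cite{PR}, finds unipotent elements by a computer search, and concludes with the arithmeticity criterion of Oh \cite{Oh} and Benoist--Miquel \cite{BM}. Further arithmetic examples were obtained in \cite{B+}, \cite{KM} and \cite{GS}. These works also prove Zariski density first, and then apply a criterion of Singh--Venkataramana \cite{SV} (see \cite{BDN} for a streamlined form) to Dehn multitwists acting as transvections. Such multitwists are not available on $\Oo$, where the waist curves in every rational direction span a space of dimension three \cite[\S2.1]{HM}.

The purpose of this note is to prove Theorem \ref{t.main} using only covering spaces, linear algebra and the Euclidean algorithm. The main observation is that the monodromy contains a group $G$ which is \emph{normalized} by the cube $t$ of a transvection. Adjoining $t$ enlarges $G$ by a factor of at most $6$, and the enlarged group has enough elementary matrices to generate the principal congruence subgroup of level $3$ by column reduction.

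The note is organized as follows. Section \ref{s.origami} constructs two affine homeomorphisms of $\Oo$ of order three. Section \ref{s.monodromy} reads off their action on homology from a $3\times3$ table of intersection numbers. Section \ref{s.arithmeticity} shows that the two resulting matrices generate a subgroup of finite index in $Sp(4,\Z)$ (Theorem \ref{t.G}), and deduces Theorem \ref{t.main}.

\begin{remark}
No result of \cite{HM} is used below, but several ingredients were suggested by that paper: see Subsection \ref{ss.comments}. General background on origamis can be found in \cite{FM}.
\end{remark}

\section{The origami $\Oo$ and two of its rotations}\label{s.origami}

\subsection{The origami $\Oo$}

Take nine unit squares. Glue the square $h(k)$ to the right of the square $k$, and the square $v(k)$ on top of it, where
\begin{equation}\label{e.hv}
h=(1)(2,3,4,5)(6,7,8,9),\qquad v=(5)(1,2,3,6)(4,7,9,8).
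\end{equation}
Permutations are composed from right to left. Since $vhv^{-1}h^{-1}=(1,9)(2,3)(4,6)(5,8)(7)$, the resulting surface $\Oo$ has five vertices, and hence genus $3$.

Let $\sigma_0,\sigma_1,\sigma_2$ be the homology classes of the horizontal waist curves, oriented to the right and numbered in the order of the cycles of $h$ in \eqref{e.hv}. Define in the same way the classes $\zeta_0,\zeta_1,\zeta_2$ of the upward vertical waist curves, using the cycles of $v$. The intersection number $\langle\sigma_i,\zeta_j\rangle$ counts the squares common to the two cycles, so
\begin{equation}\label{e.table}
\big(\langle\sigma_i,\zeta_j\rangle\big)_{0\le i,j\le2}=\begin{pmatrix}0&1&0\\1&2&1\\0&1&3\end{pmatrix},\qquad \langle\sigma_i,\sigma_j\rangle=\langle\zeta_i,\zeta_j\rangle=0.
\end{equation}

\subsection{Two elements of $\Aff(\Oo)$}

\begin{lemma}\label{l.rotations}
There are $f_a,f_c\in\Aff(\Oo)$ of order $3$ whose actions on homology satisfy
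$$f_a:(\sigma_0,\sigma_1,\sigma_2)\mapsto(\zeta_0,\zeta_2,\zeta_1),\qquad f_c:(\sigma_0,\sigma_1,\sigma_2)\mapsto(-\zeta_0,-\zeta_1,-\zeta_2).$$
\end{lemma}

\begin{proof}
Away from the vertices, $\Oo$ is an unramified covering of the punctured torus. We identify the fiber over a point $z\in(0,1)^2$ with the set of squares. The straight loops at $z$ along $(1,0)$ and $(0,1)$ generate the fundamental group and have monodromies $h$ and $v$. Suppose that $m\in SL(2,\Z)$ fixes $z$ modulo $\Z^2$ and takes these two loops to loops with monodromies $h'$ and $v'$. By covering space theory, any permutation of the fiber conjugating $(h,v)$ to $(h',v')$ extends to a lift of $m$, and this lift defines an element of $\Aff(\Oo)$. We apply this to the matrices of order three
$$a=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad c=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.$$

The matrix $a$ fixes $z=(\frac23,\frac13)$ and takes the two loops to the straight loops along $(0,1)$ and $(-1,-1)$. The loop at $z$ along $(1,1)$ crosses a vertical side first and a horizontal side next. Hence $h'=v$ and $v'=(vh)^{-1}=(1,9,6,2)(3,5,4,7)$. The conjugation is realized by
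$$\phi=(1,5,8)(2,4,9)(3,7,6).$$

The matrix $c$ fixes $z=(\frac23,\frac23)$ and takes the two loops to the straight loops along $(0,-1)$ and $(1,-1)$. The latter crosses a vertical side first. Hence $h'=v^{-1}$ and $v'=v^{-1}h=(1,6,4,5)(3,8,7,9)$. The conjugation is realized by
$$\psi=(1,5,2)(3,6,4)(7,8,9).$$

Let $f_a$ and $f_c$ be the corresponding lifts. Their cubes lift the identity and fix a fiber pointwise, so they are trivial. The map $f_a$ sends the horizontal waist curve through the square $k$ to the upward waist curve through $\phi(k)$, and $f_c$ sends it to the downward waist curve through $\psi(k)$. Taking $k=1,2,6$ gives the stated formulas.
\end{proof}

\section{The Kontsevich--Zorich monodromy of $\mathcal{C}$}\label{s.monodromy}

\subsection{Coordinates on the non-tautological homology}

The classes $\Sigma_i=\sigma_i-4\sigma_0$ and $Z_i=\zeta_i-4\zeta_0$, $i=1,2$, lie in $H_1^{(0)}(\Oo,\Q)$. By \eqref{e.table},
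\begin{equation}\label{e.gram}
\big(\langle\Sigma_i,Z_j\rangle\big)_{1\le i,j\le2}=\begin{pmatrix}-6&-3\\-3&3\end{pmatrix},\qquad\langle\Sigma_1,\Sigma_2\rangle=\langle Z_1,Z_2\rangle=0.
\end{equation}
This matrix is invertible, so the four classes form a basis of $H_1^{(0)}(\Oo,\Q)$.

Equip $\Q^4$, whose standard basis is denoted by $e_1,\dots,e_4$, with the symplectic form
$$\omega(x,y)=x_1y_4-x_4y_1-x_2y_3+x_3y_2,$$
and write $Sp(4,\Z)$ for the group of integral matrices preserving $\omega$. The vectors
\begin{equation}\label{e.coordinates}
\Sigma_1=(1,2,1,2),\quad \Sigma_2=(2,1,-1,1),\quad Z_1=(2,1,2,1),\quad Z_2=(1,-1,1,2)
\end{equation}
have the pairings \eqref{e.gram} under $\omega$. Thus \eqref{e.coordinates} identifies $H_1^{(0)}(\Oo,\Q)$ with $(\Q^4,\omega)$ as a symplectic space.

\subsection{The action of the two rotations}

There are two block diagonal embeddings of $SL(2,\Z)$ in $Sp(4,\Z)$, namely
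$$\alpha(g)=\begin{pmatrix}1&&\\&g&\\&&1\end{pmatrix},\qquad\beta(g)=\begin{pmatrix}g&\\&g\end{pmatrix}.$$
Put $A=\alpha(a)$ and $C=\beta(a)$, with $a$ as in the proof of Lemma \ref{l.rotations}. Explicitly,
$$Ax=(x_1,\,-x_3,\,x_2-x_3,\,x_4),\qquad Cx=(-x_2,\,x_1-x_2,\,-x_4,\,x_3-x_4).$$

\begin{lemma}\label{l.matrices}
We have $\rho(f_a)=A$ and $\rho(f_c)=C$.
\end{lemma}

\begin{proof}
Let $L$ be the span of $\Sigma_1$ and $\Sigma_2$. A symplectic map $F$ with $F^3=\Id$ and $L+FL=\Q^4$ is determined by its restriction to $L$. Indeed, for $x,y\in L$,
$$\omega(F^2x,y)=\omega(x,Fy),\qquad\omega(F^2x,Fy)=\omega(Fx,y),$$
so this restriction determines $F^2x$, and hence $F$ on $FL$.

Now $A$ and $C$ are symplectic of order $3$, and \eqref{e.coordinates} gives
$$A\Sigma_1=Z_2,\qquad A\Sigma_2=Z_1,\qquad C\Sigma_1=-Z_1,\qquad C\Sigma_2=-Z_2.$$
By Lemma \ref{l.rotations}, the same is true of $\rho(f_a)$ and $\rho(f_c)$.
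\end{proof}

\section{Arithmeticity of the monodromy}\label{s.arithmeticity}

Let $\Gamma(3)\subset SL(2,\Z)$ and $\Lambda(3)\subset Sp(4,\Z)$ be the subgroups of matrices congruent to $\Id$ modulo $3$. Theorem \ref{t.main} will follow from the next statement.

\begin{theorem}\label{t.G}
The group $G=\langle A,C\rangle$ has index at most $6$ in a subgroup of $Sp(4,\Z)$ containing $\Lambda(3)$. In particular, $G$ has finite index in $Sp(4,\Z)$.
\end{theorem}

\subsection{A transvection normalizing $G$}

For $w\in\Z^4$, define $t_w\in\Lambda(3)$ by
$$t_w(x)=x+3\,\omega(w,x)\,w.$$
Then $t_{-w}=t_w$, and $\gamma t_w\gamma^{-1}=t_{\gamma w}$ for $\gamma\in Sp(4,\Z)$. We set $t=t_{e_1}$, so that $t(x)=x+3x_4e_1$.

\begin{lemma}\label{l.normalize}
The matrix $t$ normalizes $G$.
\end{lemma}

\begin{proof}
Since $Ae_1=e_1$, the matrices $t$ and $A$ commute. To deal with $C$, consider $s=C^{-1}tC=t_{e_1+e_2}$, which commutes with $t$. In $2\times2$ blocks,
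$$ACA=\begin{pmatrix}0&\Id\\\Id&M\end{pmatrix},\quad s=\begin{pmatrix}\Id&N\\0&\Id\end{pmatrix},\quad\text{where }
M=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\ N=\begin{pmatrix}-3&3\\-3&3\end{pmatrix}.$$
As $M+N=-2\,\Id-4a$, all blocks of
$$ACA\,s=\begin{pmatrix}0&\Id\\\Id&M+N\end{pmatrix}$$
commute with $a$. So $ACA\,s$ commutes with $C=\beta(a)$, that is, $sCs^{-1}=(ACA)^{-1}C(ACA)$. It follows that $st^{-1}=sCs^{-1}C^{-1}$ lies in $G$, and therefore so does
$$t^{\pm1}Ct^{\mp1}=Cs^{\pm1}t^{\mp1}=C(st^{-1})^{\pm1}.\qedhere$$
\end{proof}

Let $\widehat G=\langle G,t\rangle$. This group contains $t_w$ for every $w$ in the $G$-orbit of $\pm e_1$, and in particular for
$$e_2=Ce_1,\quad e_3=Ae_2,\quad e_4=Ce_3,\quad e_1+e_2=-Ce_2,\quad e_1+e_3=A(e_1+e_2).$$
Writing $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, we deduce that $\widehat G$ contains
\begin{equation}\label{e.T3}
\alpha(T^3)=t_{e_2}^{-1}\qquad\text{and}\qquad\beta(T^3)=t_{e_1+e_3}\,t_{e_1}^{-1}\,t_{e_3}^{-1}.
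\end{equation}
The elements $P=\beta(T^3)$ and $Q=A^{-1}PA$ of $\widehat G$ are given by
\begin{equation}\label{e.PQ}
Px=(x_1+3x_2,\,x_2,\,x_3+3x_4,\,x_4),\qquad Qx=(x_1-3x_3,\,x_2+3x_4,\,x_3,\,x_4).
\end{equation}

\begin{lemma}\label{l.six}
The index of $G$ in $\widehat G$ is at most $6$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.normalize}, $\widehat G/G$ is a cyclic group generated by the class of $t$. By \eqref{e.PQ}, $PQ=t^6QP$. Thus $t^6$ is a commutator in $\widehat G$, and so it belongs to $G$.
\end{proof}

\subsection{The Euclidean algorithm at level $3$}

Put $S=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. We recall two classical facts about $\Gamma(3)$, with their proofs.

\begin{lemma}\label{l.SL2}
\begin{enumerate}
\item[(i)] The group $\langle a,T^3\rangle$ contains $\Gamma(3)$.
\item[(ii)] If $(p,q)\equiv(1,0)\pmod 3$, then some element of $\Gamma(3)$ takes $(p,q)$ to $(d,0)$, where $d=\pm\gcd(p,q)$.
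\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $T(aT^3)T^{-1}=S$ and $\Gamma(3)$ is normal, it suffices to show that $\langle S,T^3\rangle$ contains $\Gamma(3)$. Let $(m,n)$ be the second column of an element of $\Gamma(3)$. Left multiplication by $S$ or $T^3$ changes it to $(m,n+m)$ or $(m+3n,n)$, and preserves the congruence $(m,n)\equiv(0,1)\pmod3$. If $m\ne0$, a power of $S$ achieves $0<|n|\le|m|/2$. A power of $T^3$ then replaces $m$ by an integer of absolute value at most $3|n|/2<|m|$. We eventually reach $m=0$. Then $n=1$ and the matrix is a power of $S$.

(ii) Choose the sign so that $d\equiv1\pmod3$, and take a matrix in $SL(2,\Z)$ with first column $(p/d,q/d)$. After adding a suitable multiple of the first column to the second, this matrix lies in $\Gamma(3)$. Its inverse has the required property.
\end{proof}

\begin{lemma}\label{l.congruence}
The group $\widehat G$ contains $\Lambda(3)$.
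\end{lemma}

\begin{proof}
Let $K=\widehat G\cap\Lambda(3)$. This group is normalized by $A$ and contains $P$, $Q$, $t$ and $t_{e_4}$. By \eqref{e.T3} and Lemma \ref{l.SL2}(i), it also contains $\alpha(\Gamma(3))$ and $\beta(\Gamma(3))$. Given $\gamma\in\Lambda(3)$, we reduce $\gamma$ to $\Id$ by multiplying it on the left by elements of $K$.

\smallskip
\emph{The first column.} The orbit $K\gamma e_1$ consists of primitive vectors congruent to $e_1$ modulo $3$. Choose $x$ in it with $|x_1|$ minimal. By Lemma \ref{l.SL2}(ii), after applying an element of $\beta(\Gamma(3))$, we may assume that $x_2=0$.

Then $A^{-1}x=(x_1,x_3,0,x_4)$. By Lemma \ref{l.SL2}(ii) again, some element of $A\beta(\Gamma(3))A^{-1}$ takes $x$ to a vector with first coordinate $\pm\gcd(x_1,x_3)$. By minimality, $x_1$ divides $x_3$. The same argument applies to $Px=(x_1,0,x_3+3x_4,x_4)$, so $x_1$ divides $3x_4$ as well. Since $x$ is primitive and $x_1\equiv1\pmod3$, we get $x_1=1$.

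The element $A\beta(S^{-x_3})A^{-1}$ of $K$ now takes $x$ to $(1,0,0,x_4)$, and a power of $t_{e_4}$ takes this vector to $e_1$. Hence we may assume that $\gamma e_1=e_1$.

\smallskip
\emph{The other columns.} Now $\gamma$ preserves $e_1^\perp=\Z e_1\oplus\Z e_2\oplus\Z e_3$ and acts on $e_1^\perp/\Z e_1$ by some $g\in\Gamma(3)$. After replacing $\gamma$ by $\alpha(g)^{-1}\gamma$, we have
$$\gamma e_2=e_2+3ke_1,\qquad\gamma e_3=e_3+3le_1$$
for some integers $k,l$. By \eqref{e.PQ}, the element $\gamma'=P^{-k}Q^{l}\gamma$ fixes $e_1$, $e_2$ and $e_3$. Then $\gamma'e_4-e_4$ is orthogonal to these three vectors and divisible by $3$, so it lies in $3\Z e_1$. Thus $\gamma'$ is a power of $t$.
\end{proof}

Lemmas \ref{l.six} and \ref{l.congruence} prove Theorem \ref{t.G}.

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.matrices},
$$G\subset\rho(\Aff(\Oo))\subset Sp(H_1^{(0)}(\Oo,\Z)).$$
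The lattices $\Z^4$ and $H_1^{(0)}(\Oo,\Z)$ of $\Q^4$ are commensurable, and hence so are their stabilizers in $Sp(4,\Q)$. The group $G$ lies in both stabilizers and has finite index in the first by Theorem \ref{t.G}. It therefore has finite index in the second, and so does $\rho(\Aff(\Oo))$. Like every subgroup of finite index in $Sp(4,\Z)$, the group $G$ is Zariski dense in $Sp_4$, so the monodromy is arithmetic.
\end{proof}

\subsection{Final comments}\label{ss.comments}

The matrix $a$ and the classes $\Sigma_i$, $Z_i$ are taken from \cite{HM}, and the coordinates \eqref{e.coordinates} are adapted from the change of basis $\Theta$ in \cite[\S4.2]{HM}. Lemma \ref{l.normalize} came from noticing that the matrix called $x$ there, which was found by computer, is a quotient of two commuting cubes of transvections. The relation $PQ=t^6QP$ is the counterpart of the commutator $[y,x]$ of \cite{HM}, whose authors credit this kind of argument to \cite[\S2]{SV}. The plan of the proof of Lemma \ref{l.congruence} (reduce one column, then treat its stabilizer) is the classical way of finding generators of integral symplectic groups.

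A reader willing to quote a deeper result can replace Lemmas \ref{l.SL2} and \ref{l.congruence} by a theorem of Tits \cite{Ti}: for every $n\ge1$, the $n$-th powers of the eight elementary root matrices generate a subgroup of finite index in $Sp(4,\Z)$. Indeed, the cubes of these matrices are, up to inversion, the four $t_{e_i}$ and the four $t_{e_i+e_j}t_{e_i}^{-1}t_{e_j}^{-1}$ with $i<j$ and $\omega(e_i,e_j)=0$. They all lie in $\widehat G$, because $e_3+e_4=-Ce_4$ and $e_2+e_4=A^{-1}(e_3+e_4)$ are also in the $G$-orbit of $\pm e_1$. The direct argument above avoids this theorem because the level is only $3$: the descent in Lemma \ref{l.SL2}(i) rests on the inequality $3<4$.

\begin{thebibliography}{99}

\bibitem{BDN} J. Bajpai, D. Dona and M. Nitsche, \emph{Arithmetic monodromy in $Sp(2n)$}, arXiv:2209.07402.

\bibitem{BM} Y. Benoist and S. Miquel, \emph{Arithmeticity of discrete subgroups containing horospherical lattices}, Duke Math. J. 169 (2020), 1485--1539.

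\bibitem{B+} E. Bonnafoux, M. Kany, P. Kattler, C. Matheus, R. Ni\~no, M. Sedano-Mendoza, F. Valdez and G. Weitze-Schmith\"usen, \emph{Arithmeticity of the Kontsevich--Zorich monodromies of certain families of square-tiled surfaces}, arXiv:2206.06595.

\bibitem{FM} G. Forni and C. Matheus, \emph{Introduction to Teichm\"uller theory and its applications to dynamics of interval exchange transformations, flows on surfaces and billiards}, J. Mod. Dyn. 8 (2014), 271--436.

\bibitem{GS} X. Gong and A. Sanchez, \emph{An arithmetic Kontsevich--Zorich monodromy of a symmetric origami in genus $4$}, New York J. Math. 29 (2023), 1413--1424.

\bibitem{HM} P. Hubert and C. Matheus, \emph{An origami of genus $3$ with arithmetic Kontsevich--Zorich monodromy}, Math. Proc. Cambridge Philos. Soc. 169 (2020), 19--30; arXiv:1806.09855.

\bibitem{KM} M. Kany and C. Matheus, \emph{Arithmeticity of the Kontsevich--Zorich monodromies of certain families of square-tiled surfaces II}, arXiv:2301.06894.

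\bibitem{Oh} H. Oh, \emph{Discrete subgroups generated by lattices in opposite horospherical subgroups}, J. Algebra 203 (1998), 621--676.

\bibitem{PR} G. Prasad and A. Rapinchuk, \emph{Generic elements in Zariski-dense subgroups and isospectral locally symmetric spaces}, in: Thin groups and superstrong approximation, MSRI Publ. 61, Cambridge Univ. Press, 2014, 211--252.

\bibitem{Sa} P. Sarnak, \emph{Notes on thin matrix groups}, in: Thin groups and superstrong approximation, MSRI Publ. 61, Cambridge Univ. Press, 2014, 343--362.

\bibitem{SV} S. Singh and T. N. Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric groups}, Duke Math. J. 163 (2014), 591--617.

\bibitem{Ti} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A-B 283 (1976), A693--A695.

\end{thebibliography}

\end{document}
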